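\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{intthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\id}{\mathrm{id}}

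\begin{document}

\title[A direct proof of the Ehresmann-Weil-Thurston principle]{A direct proof of the Ehresmann-Weil-Thurston principle in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakabayashi proved that Frobenius-Ehresmann structures correspond to certain Cartan geometries and to dormant indigenous bundles, and that their deformations are governed by their monodromy crystals. We give short proofs of both results. The main point is that the deformed variety can be written down: it is cut out of a bundle of homogeneous spaces by one Frobenius equation. This inverts the monodromy map without any cohomology, and shows that the map is an isomorphism with no rigidity hypothesis. The tangent and obstruction spaces are obtained as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Review of Ehresmann structures}

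Let $P=G/H$ be a homogeneous space of a Lie group. Following Ehresmann \cite{Ehr}, an atlas modeled on $(G,P)$ may be viewed either as a flat Cartan geometry or as a flat $G$-bundle with a transverse section of the associated $P$-bundle (cf.~\cite{Gol}, \cite{Sha}). The Ehresmann-Weil-Thurston principle says that to deform such a structure slightly is the same as to deform its flat bundle.

In characteristic $p$, the role of locally constant coordinate changes is played by those which factor through the $N$-th iterate of Frobenius. Hoshi \cite{Hos} introduced such atlases for projective structures on curves. Wakabayashi \cite{Wak} treated arbitrary models, under the name of \emph{Frobenius-Ehresmann structures of level $N$}, or \emph{$F^N$-$(G,P)$-structures}.

\subsection{Previous work}

The Introduction of \cite{Wak} states four theorems, which we cite as Theorems A--D. Theorems A and B compare Frobenius-Ehresmann structures with Cartan geometries and indigenous bundles. Theorem C describes their deformation theory. Theorem D, the final goal, is the Ehresmann-Weil-Thurston principle.

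The proof of Theorem D in \cite[\S\,6]{Wak} is cohomological. It describes deformations by \v{C}ech hypercocycles, computes the variation of curvature and $p$-curvature, and applies the Cartier isomorphism with coefficients. It then identifies the effect of monodromy on tangent and obstruction spaces at level $1$, and finally passes to level $N$. We know of no other proof. Hypercohomology is also the method used for the holomorphic analogue by Biswas, Dumitrescu and Schumacher \cite{BDS}, and for dormant $\mathrm{PGL}_2$-opers of higher level in \cite[\S\,8]{Wak2}.

The purpose of this paper is to prove all four theorems without these computations. From \cite{Wak} we use only definitions.

\subsection{Frobenius-Ehresmann structures and Cartan geometries}

Let $k$ be an algebraically closed field of characteristic $p>2$, let $G$ be a connected smooth affine group over $k$, and let $P=G/H$ for a smooth closed subgroup $H$.

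\begin{intthm}[cf.~\S\,\ref{ss:comparison}]\label{T1}
Let $X$ be a smooth scheme over a $k$-scheme $S$, and let $N\in\mathbb{Z}_{>0}\sqcup\{\infty\}$. The groupoids of the following objects on $X/S$ are canonically equivalent:
\begin{itemize}
\item[(a)] $F^N$-$(G,P)$-structures;
\item[(b)] $F^N$-Cartan geometries with model $(G,H)$;
\item[(c)] dormant indigenous $(G,H)$-bundles of level $N$.
\end{itemize}
For $N=1$ one may add to the list
\begin{itemize}
\item[(b$'$)] $p$-flat Cartan geometries with model $(G,H)$;
\item[(c$'$)] dormant indigenous $(G,H)$-bundles.
\end{itemize}
The equivalences are compatible with each other, with truncation of the level, with \'etale pull-back, and with base change.
\end{intthm}

Passing to isomorphism classes gives \cite[Theorems A and B]{Wak}, where for $N=\infty$ it is assumed that $X$ is proper over $S=\Spec k$.

One definition needs care. In \cite{Wak} a structure is a \emph{subsheaf} of the sheaf of charts, and it is taken for granted that coordinate changes act freely on charts. We use torsors \emph{mapping to} the sheaf of charts. The two notions agree when the action is free. Without freeness the change is necessary, because the subsheaf version of Theorem \ref{T1} is then false (cf.~Remark \ref{r:free}).

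\subsection{Deformation theory and the Ehresmann-Weil-Thurston principle}

Now let $N$ be finite, let $X$ be smooth and of finite type over $k$, and let $\cS$ be an $F^N$-$(G,P)$-structure on $X$ with monodromy crystal $\cE^\diamondsuit$. Write $\Def_{(X,\cS)}$ for the functor of deformations of the pair $(X,\cS)$, and $\Def^{\mathrm{dor}}_{\cE^\diamondsuit}$ for the functor of dormant deformations of $\cE^\diamondsuit$.

\begin{intthm}[cf.~\S\,\ref{ss:EWT}]\label{T2}
On the category of local Artinian $k$-algebras with residue field $k$ and with divided powers on the maximal ideal, the monodromy map
\[
\mu:\Def_{(X,\cS)}\longrightarrow\Def^{\mathrm{dor}}_{\cE^\diamondsuit}
\]
is an isomorphism of functors.
\end{intthm}

This contains \cite[Theorem D]{Wak}, which states that $\mu$ is formally smooth and bijective on tangent spaces, and that it is an isomorphism provided its target is rigid.

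The idea is as follows. The structure $\cS$ consists of a $G$-bundle $\cG$ on the Frobenius twist $X'$ and a map $s:X\to\cG/H$. This map identifies $X$ with a subscheme of $\cG/H$ defined by a Frobenius equation. Frobenius kills any ideal with divided powers, so neither $X'$ nor this equation moves in a deformation. Thus, when $\cG$ is deformed, the same equation cuts out a deformation of $X$ (cf.~Theorem \ref{t:lift}). This is the inverse of $\mu$.

The cohomological statements now come last. Let $\fg_\cG$ be the adjoint bundle of $\cG$, and let $\varphi:\fg_\cG\to\cT_X$ be given, in any chart, by the infinitesimal action of $G$ on $P$.

\begin{intthm}[cf.~\S\,\ref{ss:coh}]\label{T3}
Consider $\Def_{(X,\cS)}$ on all local Artinian $k$-algebras with residue field $k$.
\begin{itemize}
\item[(i)] Its tangent space is $H^1(X',\fg_\cG)$, and $H^2(X',\fg_\cG)$ is an obstruction space.
\item[(ii)] If $X$ is proper, it has a pro-representable hull.
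\item[(iii)] Suppose that $\cS$ is ordinary, i.e., that $H^1(\varphi)$ is bijective and $H^2(\varphi)$ is injective. Then $\Def_{(X,\cS)}\to\Def_X$ is formally smooth, and it is bijective on every ring whose maximal ideal has square zero.
\end{itemize}
\end{intthm}

For $N=1$, the sheaf $\fg_\cG$ is the kernel of the canonical connection on its Frobenius pull-back. So this case is \cite[Theorem C]{Wak}, by Theorem \ref{T1}.

Several ingredients are well known. The dictionary of \S\,\ref{s:Cartan} is the classical one (cf.~\cite[Appendix A]{Sha}, \cite[\S\,2]{BDS}), and the bundle $\cG$ already appears in \cite{Wak}. Proposition \ref{p:descent} is a form of Cartier descent (cf.~\cite[Theorem 5.1]{Kat}, \cite[Corollary 3.2.4]{LQ}, \cite[\S\,7.7]{Wak}); we include a proof. The factorization of Frobenius on a divided power thickening is basic in the work of Ogus and Vologodsky \cite{OV}. Inseparable covers defined as Frobenius preimages of sections occur in the examples of Raynaud \cite{Ray} and Mukai \cite{Muk}; see also \cite{Bra}. Our contribution is to use such a cover to invert the monodromy map.

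\subsection{Organization of the paper}

Section \ref{s:Ehr} defines the structures, and \S\,\ref{s:Cartan} proves Theorem \ref{T1}. Section \ref{s:def} proves Theorems \ref{T2} and \ref{T3}. The Appendix, which is independent of \S\S\,\ref{ss:defs}--\ref{ss:coh}, shows that dormant stratifications and dormant crystals are just bundles on the Frobenius twist.

\subsection{Notation and conventions}

We keep $k$, $G$, $H$, $P$ as above, and write $\fg$, $\fh$ for the Lie algebras. Base schemes are locally noetherian. Bundles are right torsors for the \'etale topology. The smoothness of $H$ says that $G\to P$ is such a bundle, as is required in \cite{Wak}. By Chevalley's theorem, $P$ embeds equivariantly in the projective space of a representation. Hence, for a $G$-bundle $\cG$, the quotient $\cG/H=\cG\times^GP$ is a scheme, separated over the base.

A lifting, or deformation, of an object always comes with an identification of its reduction with that object, and isomorphisms of liftings respect these identifications. Deformation functors take isomorphism classes.

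Unless stated otherwise, $N$ is finite, $q:=p^N$, and $m:=N-1$.

\section{Frobenius-Ehresmann structures}\label{s:Ehr}

\subsection{Frobenius twists}\label{ss:twist}

Write $\Fr_T$ for the $q$-th power endomorphism of a scheme $T$; it commutes with all morphisms. For an $S$-scheme $Y$, put $Y'=Y^{(N)}:=Y\times_{S,\Fr_S}S$. The relative Frobenius $F=F_{Y/S}:Y\to Y'$ is the unique $S$-morphism whose composite with the projection $Y'\to Y$ is $\Fr_Y$.

We use the following standard facts (cf.~\cite[XV, \S\,1]{SGA5}). If $Y/S$ is smooth, then $F$ is a finite flat universal homeomorphism, and $dF=0$. If $\phi:U\to Y$ is \'etale, then
\begin{equation}\label{e:cart}
(F,\phi):U\xrightarrow{\ \sim\ }U'\times_{Y'}Y .
\end{equation}
By topological invariance, $U\mapsto U'$ identifies the \'etale sites of $Y$ and $Y'$.

Let $S_0\subset S$ be a closed subscheme such that $t^q=0$ for every local section $t$ of its ideal. Then $\Fr_S$ factors through a morphism $\rho:S\to S_0$. For an $S_0$-scheme $Y_0$, put
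\[
Y_0^\dagger:=Y_0\times_{S_0,\rho}S,\qquad\text{with projection } w:Y_0^\dagger\to Y_0 .
\]
This is an $S$-scheme with reduction $Y_0'$, and the composite $Y_0^\dagger\xrightarrow{w}Y_0\xrightarrow{F}Y_0'\subset Y_0^\dagger$ is $\Fr$. If $Y$ is \emph{any} $S$-scheme with reduction $Y_0$, then
\begin{equation}\label{e:const}
Y'=Y_0^\dagger ,
\end{equation}
functorially in $Y$, and the projection $Y'\to Y$ is $w$ followed by $Y_0\subset Y$.

\subsection{$F^N$-$(G,P)$-structures}\label{ss:str}

Let $X/S$ be smooth. For $U$ \'etale over $X$, let $\cC(U)$ be the set of \emph{charts}, i.e., of \'etale $S$-morphisms $\phi:U\to P_S$, and put $G^{(N)}(U):=G(U')$. The formula $g\phi:=(g\circ F)\cdot\phi$ defines an action of $G^{(N)}$ on $\cC$. Indeed, since $dF=0$, the differential of $g\phi$ at a geometric point is that of $\phi$ followed by a translation.

\begin{defi}
An \textbf{$F^N$-$(G,P)$-structure} on $X/S$ is a left $G^{(N)}$-torsor $\cS$ together with an equivariant map $\cS\to\cC$. Its truncation to a lower level is obtained by extending the structure group. An \textbf{$F^\infty$-$(G,P)$-structure} is a sequence of structures of levels $1,2,\dots$, each identified with the truncation of the next.
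\end{defi}

After inverting the action, a left $G^{(N)}$-torsor is the sheaf of sections $\sigma$ of a $G$-bundle $\cG$ on $X'$. An equivariant rule $\sigma\mapsto(\phi_\sigma:U\to P_S)$ amounts, through $s=[\sigma\circ F,\phi_\sigma]$, to a morphism
\[
s:X\to\cG/H\quad\text{lying over}\quad F:X\to X' .
\]
Equivalently, it is an $H$-reduction $\cE_H$ of $F^*\cG$. Thus \emph{a structure is a pair $(\cG,s)$, or $(\cG,\cE_H)$, for which the maps $\phi_\sigma$ are \'etale}. It suffices to check this for sections $\sigma$ whose domains cover $X'$.

\begin{rema}\label{r:free}
In \cite[Definition 2.2.2]{Wak}, $\cS$ is a subsheaf of $\cC$, and \cite[Example 2.3.2]{Wak} asserts, for every $S$ and $N$, that the orbit of the identity chart of $P_S$ is a torsor. Every chart is a restriction of the identity chart, so this assertion says that $G^{(N)}$ acts freely on $\cC$ for every $X/S$. In that case every map $\cS\to\cC$ as above is injective. Structures then have no nontrivial automorphisms, and their isomorphism classes are exactly the structures of \cite{Wak}, including for $N=\infty$.

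If $g\phi=\phi$, then $g(F(u_1))$ fixes $\phi(u_2)$ for $(u_1,u_2)\in U\times_{U'}U$, a scheme containing the second-order neighborhood of the diagonal. So freeness holds whenever scheme-valued points of $G$ are determined by their $2$-jets at a point of $P$, as for the projective and affine models.

It fails for $(\mathrm{SL}_2,\mathbb{P}^1)$, where $-1$ fixes every chart. Then no subsheaf of $\cC$ on $X=\mathbb{P}^1$ is a torsor, although $\mathrm{SL}_2\to\mathbb{P}^1$ with its Maurer-Cartan form is a $p$-flat Cartan geometry. In general, the maps of \cite{Wak} are the restrictions of our bijections to the structures for which $\cS\to\cC$ is injective. They are therefore bijective exactly when there are no other structures.
\end{rema}

\section{Cartan geometries and indigenous bundles}\label{s:Cartan}

\subsection{Connections and $1$-forms}\label{ss:conn}

Fix a closed embedding $G\subset\mathrm{GL}_r$, so that the Maurer-Cartan form is $g^{-1}dg$. All forms and vector fields are relative to $S$. A $\fg$-valued $1$-form $A$ is \emph{$p$-flat} if the connection $d+A$ on $\cO^{\oplus r}$ has zero curvature and zero $p$-curvature. This is the notion of \cite[\S\S\,3.2, 3.7]{Wak}: the curvature is $dA+\frac12[A,A]$, and the formula given there for the $p$-curvature is Jacobson's expansion of $(\partial+A(\partial))^p-\partial^p-A(\partial^p)$. Curvature is bilinear and $p$-curvature is $p$-linear \cite[Proposition 5.2]{Kat}, so both can be tested on coordinate vector fields.

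Let $\cE$ be a $G$-bundle on $X$, and let $\widetilde\cT_\cE$ be its sheaf of invariant vector fields. A \emph{connection} is an $\cO_X$-linear splitting $\nabla$ of $\widetilde\cT_\cE\to\cT_{X/S}$. It is \emph{$p$-flat} if it preserves brackets and $p$-th powers. Its \emph{connection form} $\omega_\nabla$ is the $\fg$-valued $1$-form on $\cE$ which kills the image of $\nabla$ and is the Maurer-Cartan form on the fibers.

In the trivialization $\cE|_U=U\times G$ given by a section $\sigma$, put $A_\sigma:=\sigma^*\omega_\nabla$. Then
\begin{equation}\label{e:local}
\nabla(\partial)=(\partial,-A_\sigma(\partial)g),\qquad \omega_\nabla=g^{-1}A_\sigma g+g^{-1}dg .
\end{equation}
So a connection is the same as a system of $\fg$-valued $1$-forms $A_\sigma$, for a covering family of sections, related on overlaps by $A_{\sigma g}=g^{-1}A_\sigma g+g^{-1}dg$.

For $v\in\cO_U^{\oplus r}$, formula \eqref{e:local} gives
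\[
\nabla(\partial)(g^{-1}v)=g^{-1}\bigl(\partial+A_\sigma(\partial)\bigr)v .
\]
The curvature and the $p$-curvature of $\nabla$ take values in vertical vector fields, and a vertical field killing all the functions $g^{-1}v$ is zero. Hence \emph{$\nabla$ is $p$-flat if and only if the forms $A_\sigma$ are}.

If $\cG$ is a $G$-bundle on $X'$, then $F^*\cG$ has a unique connection $\nabla^\can$ whose local form vanishes for each section pulled back from $\cG$. These local conditions agree because $dF=0$.

\subsection{Definitions}\label{ss:defs}

We recall the notions of \cite[\S\S\,3--4]{Wak}. Let $\cE_H$ be an $H$-bundle on $X$, and put $\cE_G:=\cE_H\times^HG$.

\begin{defi}
A \textbf{Cartan geometry} is a pair $(\cE_H,\omega)$, where $\omega$ is a $\fg$-valued $1$-form on $\cE_H$ such that
\begin{itemize}
\item[(C1)] $\omega$ is the Maurer-Cartan form on the fibers, and $\mathrm{R}_h^*\omega=h^{-1}\omega h$ for the right translation $\mathrm{R}_h$ by any $h\in H(k)$;
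\item[(C2)] $\omega:\cT_{\cE_H/S}\to\cO_{\cE_H}\otimes\fg$ is an isomorphism.
\end{itemize}
It is \textbf{$p$-flat} if $\omega$ is. An \textbf{$F^N$-Cartan geometry} is a Cartan geometry together with a $G$-bundle $\cG$ on $X'$ and an isomorphism $\cE_G\cong F^*\cG$ under which $\omega=\omega_{\nabla^\can}|_{\cE_H}$. For $N=\infty$ one gives such a bundle on every $X^{(N)}$, each identified with the Frobenius pull-back of the next, compatibly with the isomorphisms to $\cE_G$.
\end{defi}

\begin{defi}
An \textbf{indigenous bundle} is a pair $(\cE_H,\nabla)$, where $\nabla$ is a connection on $\cE_G$ whose Kodaira-Spencer map $\cT_{X/S}\to\widetilde\cT_{\cE_G}/\widetilde\cT_{\cE_H}$ is an isomorphism. It is \textbf{dormant} if $\nabla$ is $p$-flat. A \textbf{dormant indigenous bundle of level $N$} is an $H$-bundle $\cE_H$ with a dormant $m$-PD stratification on $\cE_G$ (cf.~\S\,\ref{ss:strat}) whose underlying connection is indigenous. For $N=\infty$ one takes a stratification in Grothendieck's sense.
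\end{defi}

\subsection{The comparison}\label{ss:comparison}

\begin{prop}\label{p:dict}
The rule $\nabla\mapsto\omega:=\omega_\nabla|_{\cE_H}$ is a bijection from connections on $\cE_G$ to forms satisfying {\rm(C1)}. Moreover:
\begin{itemize}
\item[(i)] $\omega$ is $p$-flat if and only if $\nabla$ is;
\item[(ii)] $\omega$ satisfies {\rm(C2)} if and only if $(\cE_H,\nabla)$ is indigenous;
\item[(iii)] if $(\cE_G,\nabla)=(F^*\cG,\nabla^\can)$, then $\omega$ satisfies {\rm(C2)} if and only if the maps $\phi_\sigma$ of \S\,\ref{ss:str} are \'etale.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{e:local}, $\omega_\nabla|_{\cE_H}$ satisfies (C1). Conversely, let $\omega$ satisfy (C1). For a section $\sigma$ of $\cE_H$ over $U$, put $A_\sigma:=\sigma^*\omega$. On $\cE_H|_U=U\times H$ we have
\begin{equation}\label{e:gauge}
\omega=h^{-1}A_\sigma h+h^{-1}dh .
\end{equation}
Indeed, both sides satisfy (C1) and agree along $U\times\{e\}$. So they agree along all the subschemes $U\times\{h\}$ with $h\in H(k)$, and these are schematically dense because $H$ is reduced. Pulling back \eqref{e:gauge} by sections gives the transformation rule for the $A_\sigma$. They therefore define a connection, the only one with $\omega_\nabla|_{\cE_H}=\omega$.

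(i) By \eqref{e:gauge}, $d+\omega=h^{-1}\circ(d+A_\sigma)\circ h$ on $U\times H$. Testing on coordinate vector fields of $U$ and of $H$, we see that $\omega$ is $p$-flat if and only if $A_\sigma$ is. By \S\,\ref{ss:conn}, the latter means that $\nabla$ is $p$-flat.

(ii) By \eqref{e:local} and \eqref{e:gauge}, both conditions say that $A_\sigma$ induces an isomorphism $\cT_{U/S}\to\cO_U\otimes\fg/\fh$.

(iii) A section $\sigma$ of $\cG$ identifies $\cE_G|_U$ with $U\times G$, the form $\omega_\nabla$ with $g^{-1}dg$, and $\cE_H|_U$ with $U\times_{\phi_\sigma,P_S}G_S$. So (C2) says that the projection $\cE_H|_U\to G_S$ is \'etale. This projection is the base change of $\phi_\sigma$ by the smooth surjection $G_S\to P_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $N$ be finite. An object of (a), (b) or (c) is a $G$-bundle $\cG$ on $X'$ with an $H$-reduction of $F^*\cG$, subject to one condition. For (a), this was seen in \S\,\ref{ss:str}, and the condition is that the $\phi_\sigma$ be \'etale. For (b), the form $\omega$ is determined by the other data, and the condition is (C2). For (c), we apply Proposition \ref{p:descent}(i), and the condition is that $\nabla^\can$ be indigenous. The three conditions are equivalent by Proposition \ref{p:dict}(ii) and (iii).

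Truncation, \'etale pull-back and base change act in each case by pulling back $\cG$ and the reduction, which gives the compatibilities. For $N=1$, Proposition \ref{p:descent}(ii) identifies (c) with (c$'$), and Proposition \ref{p:dict}(i) and (ii) identify (c$'$) with (b$'$).

Finally, an object of level $\infty$ is a sequence of objects of finite level, each identified with the truncation of the next. This holds by definition for (a) and (b), and by Proposition \ref{p:descent}(iii) for (c). Compatible equivalences of groupoids induce an equivalence on such sequences.
\end{proof}

\section{Deformation theory}\label{s:def}

\subsection{Recovering the variety from the bundle}

Let $S_0\subset S$ be as in \S\,\ref{ss:twist}. Let $(\cG_0,s_0)$ be an $F^N$-$(G,P)$-structure on a smooth $S_0$-scheme $X_0$, and put $Z:=X_0^\dagger$. By \eqref{e:const}, every smooth lifting $X$ of $X_0$ to $S$ has $X'=Z$, and every isomorphism of liftings induces the identity of $Z$.

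\begin{thm}\label{t:lift}
The functor $(X,\cG,s)\mapsto\cG$ is an equivalence from the groupoid of liftings of $(X_0,\cG_0,s_0)$ to $S$ to the groupoid of liftings of the $G$-bundle $\cG_0$ from $X_0'$ to $Z$.
\end{thm}

\begin{proof}
Let $\cG$ be a lifting of $\cG_0$, and let $\pi:Q:=\cG/H\to Z$ be the projection. Regard $s_0$ as a morphism $X_0\to Q$. Define $X_\cG\subset Q$ as the equalizer
\begin{equation}\label{e:main}
X_\cG:=\{\,y\in Q\ \mid\ \Fr_Q(y)=s_0(w(\pi(y)))\,\}.
\end{equation}
This is functorial in the lifting $\cG$.

We compute $X_\cG$ locally. Let $U_0\to X_0$ be \'etale, and let $\sigma$ be a section of $\cG$ over $V:=U_0^\dagger$; such $V$ cover $Z$. Then $Q|_V=V\times_SP_S$ and $s_0|_{U_0}=(F,\phi_0)$, where $\phi_0:U_0\to P_{S_0}$ is a chart. At a point $(v,z)$ of $V\times_SP_S$, both sides of \eqref{e:main} have first component $\Fr_V(v)$. Their second components are the images of $F(z)$ and $\phi_0^\dagger(v)$ under $P_S'\to P_S$. These two points of $P_S'$ have the same image in $S$, so the equation reads $F(z)=\phi_0^\dagger(v)$. Thus
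\begin{equation}\label{e:fiber}
X_\cG|_V=V\times_{\phi_0^\dagger,\,P_S',\,F}P_S .
\end{equation}

Since $\phi_0^\dagger$ is \'etale, so is the projection $X_\cG|_V\to P_S$. Hence $X_\cG$ is smooth over $S$. By \eqref{e:fiber} and by \eqref{e:cart} applied to $\phi_0$, the map $s_0$ identifies $X_0$ with the reduction of $X_\cG$. Therefore $X_\cG'=Z$, with projection $s_0\circ w:Z\to X_\cG$. Equation \eqref{e:main} now says exactly that $\pi:X_\cG\to Z$ is the relative Frobenius. So $\cG$ and the inclusion $X_\cG\subset Q$ form a structure on $X_\cG$, whose charts are the \'etale projections above. It lifts $(X_0,\cG_0,s_0)$ and has bundle $\cG$.

Conversely, let $(X,\cG,s)$ be any lifting. Then
\[
\Fr_Q\circ s=s\circ\Fr_X=s_0\circ w\circ F_{X/S}=s_0\circ w\circ\pi\circ s ,
\]
so $s$ factors through $X_\cG$. By \eqref{e:fiber}, the map $s:X\to X_\cG$ is locally the map \eqref{e:cart} for a chart of $X$. It is therefore an isomorphism of liftings, and it is natural in $(X,\cG,s)$. Thus $\cG\mapsto X_\cG$ is a quasi-inverse.
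\end{proof}

\begin{exa}
Let $G=P=\mathbb{G}_a$. A structure on $X_0$ is given by \'etale coordinates $f_i$ with $f_i-f_j=F^*c_{ij}$, for a cocycle $(c_{ij})$ on $X_0'$. Given a cocycle $(\tilde c_{ij})$ on $Z$ lifting it, $X_\cG$ is obtained by gluing the covers $z_i^q=w^*f_i$ along $z_i-z_j=\tilde c_{ij}$. The gluing makes sense for every such lift, since $\tilde c_{ij}^{\,q}=w^*F^*c_{ij}$.
\end{exa}

\subsection{The Ehresmann-Weil-Thurston principle}\label{ss:EWT}

Let $\cS=(\cG,s)$ be a structure on a smooth $k$-scheme $X$ of finite type. Let $R$ be a local Artinian $k$-algebra with residue field $k$ and with divided powers on its maximal ideal $\fm$.

By Theorem \ref{T1}, a deformation $(Y,\cG_R,s_R)$ of $(X,\cS)$ over $R$ gives a dormant stratified $G$-bundle on $Y/R$, namely $F_{Y/R}^*\cG_R$. Its \textbf{monodromy crystal} is the $m$-crystal on $X/R$ whose evaluation on $Y$ is this stratified bundle (cf.~\S\,\ref{ss:crys}). This defines $\mu$. For $R=k$, it defines $\cE^\diamondsuit$.

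\begin{proof}[Proof of Theorem \ref{T2}]
For $t\in\fm$ we have $t^p=p!\,\gamma_p(t)=0$. So Theorem \ref{t:lift} applies to $\Spec k\subset\Spec R$. By Proposition \ref{p:crys}, the monodromy crystal of $(Y,\cG_R,s_R)$ is $\Phi^*\cG_R$. Hence $\mu$ is induced by the composite
\[
(Y,\cG_R,s_R)\longmapsto\cG_R\longmapsto\Phi^*\cG_R .
\]
The first functor is an equivalence onto the liftings of $\cG$, by Theorem \ref{t:lift}. The second is an equivalence from these onto the dormant deformations of $\cE^\diamondsuit=\Phi^*\cG$, by Proposition \ref{p:crys} applied to $R$ and to $k$.
\end{proof}

\subsection{Tangent and obstruction spaces}\label{ss:coh}

We use the standard formalism of gerbes \cite[Chap.~IV]{Gir}. A gerbe banded by an abelian sheaf $\mathcal{A}$ has a class in $H^2(\mathcal{A})$, which vanishes exactly when there is a global object. In that case the isomorphism classes of global objects form an $H^1(\mathcal{A})$-torsor. Both constructions are functorial, and a morphism of gerbes which is bijective on bands is an equivalence. Our bands are coherent, so their \'etale and Zariski cohomology agree.

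\begin{proof}[Proof of Theorem \ref{T3}]
Write $D:=\Def_{(X,\cS)}$. Let $R\to R_0$ be a surjection whose kernel $M$ is killed by the maximal ideal, and let $\xi$ be a deformation over $R_0$. Let $\cL(\xi,R)$ be the stack of liftings of $\xi$ to $R$ on the \'etale site of $X$.

Since $M^2=0$, Theorem \ref{t:lift} identifies $\cL(\xi,R)$ with the stack of liftings of a $G$-bundle across the ideal $M\otimes_k\cO_{X'}$. As $G$ is smooth, such liftings exist locally, are locally isomorphic, and have automorphism sheaf $M\otimes_k\fg_\cG$. So $\cL(\xi,R)$ is a gerbe with this band. Its class is the required obstruction. For $R_0=k$ we get $D(R)=M\otimes_kH^1(X',\fg_\cG)$, functorially in $M$. This proves (i).

Given $R_1\to R_0$, put $R_2:=R_1\times_{R_0}R$. For a deformation $\xi_1$ over $R_1$, the base change $\cL(\xi_1,R_2)\to\cL(\xi_1\otimes R_0,R)$ is the identity on bands, hence an equivalence. So $D(R_2)\to D(R_1)\times_{D(R_0)}D(R)$ is surjective, and it is bijective if $R_0=k$. By \cite[Theorem 2.11]{Sch}, a functor with these properties and a finite-dimensional tangent space has a hull. This proves (ii).

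Forgetting the structure maps $\cL(\xi,R)$ to the gerbe of liftings of the underlying scheme, which is banded by $M\otimes_k\cT_X$. If an automorphism of a lifting is $u$ on the scheme and $1+v$ on the bundle, then $\phi\circ u=(1+v)\phi$ in each chart. So the map on bands is $\id\otimes\varphi$. If $\cS$ is ordinary, the first gerbe therefore has a global object whenever the second does, and their isomorphism classes of global objects correspond bijectively. This gives formal smoothness, and for $R_0=k$ it gives $D(R)=\Def_X(R)$. This proves (iii).
\end{proof}

\section{Appendix: Dormant stratifications and crystals}

\subsection{Dormant stratifications are descent data}\label{ss:strat}

An $m$-PD ideal contains an ideal with divided powers in which the $p^m$-th powers of all its sections lie. In characteristic $p$, it follows that
\begin{equation}\label{e:nil}
t^q=0\quad\text{for every section $t$ of an $m$-PD ideal.}
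\end{equation}

Let $Y/S$ be smooth. We recall Berthelot's setup \cite[\S\S\,1.5, 2.1--2.3]{Ber}. Let $\cP$ be the $m$-PD envelope of the diagonal of $Y\times_SY$, and let $\cP^l$ be its quotient of order $l$. Choose \'etale coordinates $x_1,\dots,x_n$, and put $\xi_i:=1\otimes x_i-x_i\otimes1$. For either $\cO_Y$-module structure, $\cP$ has a basis $\xi^{\{a\}}$, $a\in\mathbb{Z}_{\ge0}^n$, with
\begin{equation}\label{e:basis}
\xi^a=\Bigl(\prod_i\lfloor a_i/p^m\rfloor!\Bigr)\,\xi^{\{a\}} ,
\end{equation}
and $\cP^l$ is obtained by killing the $\xi^{\{a\}}$ with $|a|>l$. The ring $\cD^{(m)}$ is the union of the duals of the $\cP^l$, with dual basis $\partial^{\langle a\rangle}$. An operator $\Theta\in\cD^{(m)}$ acts on $\cO_Y$ by $f\mapsto\Theta(1\otimes f)$.

An \emph{$m$-PD stratification} on a $G$-bundle $\cE$ is a compatible system of isomorphisms between its two pull-backs to the schemes $\Spec\cP^l$, which is the identity for $l=0$ and satisfies the cocycle condition. View $\cO_\cE$ as an $\cO_Y$-algebra. Then this is a compatible, counital and coassociative system of $G$-equivariant ring homomorphisms
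\[
\theta_l:\cO_\cE\to\cO_\cE\otimes_{\cO_Y}\cP^l,\qquad
\theta_l(f)=\sum_{|a|\le l}\partial^{\langle a\rangle}(f)\otimes\xi^{\{a\}},
\]
which extend the map $f\mapsto1\otimes f$ on $\cO_Y$. The formula defines the action of $\cD^{(m)}$ on $\cO_\cE$, and $\theta_1$ gives the underlying connection. The stratification is \emph{dormant}, or has vanishing $p$-$m$-curvature, if the annihilator $\cK\subset\cD^{(m)}$ of $\cO_Y$ also kills $\cO_\cE$.

\begin{prop}\label{p:descent}
\leavevmode
\begin{itemize}
\item[(i)] A dormant $m$-PD stratification on $\cE$ is the same as a descent datum along $F:Y\to Y'$. Hence $F^*$ is an equivalence from $G$-bundles on $Y'$ to dormant $m$-PD stratified $G$-bundles on $Y/S$. The connection underlying $F^*\cG$ is $\nabla^\can$.
\item[(ii)] A dormant $0$-PD stratification is the same as a $p$-flat connection.
\item[(iii)] A stratification in Grothendieck's sense is the same as a compatible system of dormant $m$-PD stratifications for all $m\ge0$.
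\end{itemize}
\end{prop}

\begin{proof}
(i) Put $\cB:=\cO_Y\otimes_{\cO_{Y'}}\cO_Y$. Applying \eqref{e:cart} to the coordinates gives $\cB=\cO_Y[\xi]/(\xi_1^q,\dots,\xi_n^q)$. By \eqref{e:nil}, there is a natural ring homomorphism $\cB\to\cP$. It respects the comultiplications, both of which send $f\otimes g$ to $f\otimes1\otimes g$. By \eqref{e:basis}, it identifies $\cB$ with the span of those $\xi^{\{a\}}$ for which all $a_i<q$.

The elements $1\otimes f$ span $\cB$, so $\cK$ is the orthogonal of $\cB$. It is thus spanned by the $\partial^{\langle a\rangle}$ with some $a_i\ge q$. Consequently, a stratification is dormant exactly when all the $\theta_l$ come from a single map $\theta:\cO_\cE\to\cO_\cE\otimes\cB$.

For large $l$, the map $\cB\to\cP^l$ is injective, and all the modules involved are flat over $\cO_Y$. So $\theta$ is unique, and the conditions on the $\theta_l$ are equivalent to the same conditions on $\theta$. These say that $\theta$ is a descent datum on the $G$-bundle $\cE$. Since $G$ is affine and smooth, faithfully flat descent gives the equivalence. On $F^*\cG$ we have $\theta(f)=f\otimes1$ for $f\in\cO_\cG$, so the underlying connection is $\nabla^\can$.

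(ii) A $0$-PD stratification on a module is the same as an integrable connection, with $\partial^{\langle a\rangle}$ acting as $\prod_i\nabla(\partial_i)^{a_i}$ \cite[Theorem 4.8]{BO}. By the Leibniz formula, the $\theta_l$ are equivariant ring homomorphisms exactly when the $\nabla(\partial_i)$ are invariant derivations of $\cO_\cE$. By the description of $\cK$, dormancy means that $\nabla(\partial_i)^p=0$ for all $i$.

(iii) By \eqref{e:basis}, $\cP^l$ is the usual sheaf of principal parts of order $l$ as soon as $p^{m+1}>l$. So a stratification is a compatible system of $m$-PD stratifications. Each of them is dormant, since $\cD^{(m)}$ then acts through the usual ring of differential operators, which acts faithfully on $\cO_Y$.
\end{proof}

\subsection{Dormant crystals}\label{ss:crys}

Let $X$ and $R$ be as in \S\,\ref{ss:EWT}, and put $Z:=X^\dagger=X'\times_k\Spec R$. An \emph{$m$-crystal of $G$-bundles} on $X/R$ assigns a $G$-bundle on $T$, compatibly with pull-back, to each $m$-PD thickening $U\subset T$ over $R$ of an open subscheme $U\subset X$. The $m$-PD structures are required to be compatible with the divided powers on $\fm$. The reduction of a crystal is its restriction to the thickenings on which $\fm$ vanishes.

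We need one foundational fact. If $Y$ is a smooth lifting of $X$ to $R$, then evaluation on $Y$ and on the $\Spec\cP^l$ is a \emph{fully faithful} functor from $m$-crystals on $X/R$ to $m$-PD stratified objects on $Y/R$. For modules this is contained in \cite[Corollary 4.1.6 and Proposition 4.1.7]{LQ}; the reason is that every thickening maps locally to $Y$, and any pair of such maps factors through $\Spec\cP$. It follows for $G$-bundles, because these are algebras with a coaction and evaluation preserves tensor products.

Following \cite[\S\,7.7]{Wak}, a crystal is \emph{dormant} if its evaluation on $Y$ is. The next proposition shows, in particular, that the choice of $Y$ is irrelevant.

By \eqref{e:nil}, for each thickening $U\subset T$ the map $\Fr_T$ factors through $U$. Together with $T\to\Spec R$, this factorization defines a morphism $\Phi_T:T\to Z$, natural in $T$. So every $G$-bundle $\cG$ on $Z$ defines a crystal $\Phi^*\cG:=(\Phi_T^*\cG)_T$.

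\begin{prop}\label{p:crys}
For every smooth lifting $Y$, the evaluation of $\Phi^*\cG$ on $Y$ is the stratified bundle $F_{Y/R}^*\cG$. The functor $\Phi^*$ is an equivalence from $G$-bundles on $Z$ to dormant $m$-crystals of $G$-bundles on $X/R$, and it commutes with reduction modulo $\fm$.
\end{prop}

\begin{proof}
By definition, $\Phi_Y=F_{Y/R}$. The stratification on $\Phi_Y^*\cG$ comes from the equality of the two composites $\Spec\cP^l\rightrightarrows Y\to Z$, so it is the one given by the canonical descent datum.

Thus $\Phi^*$ followed by evaluation is the equivalence of Proposition \ref{p:descent}(i). Since evaluation is fully faithful, $\Phi^*$ is an equivalence onto the crystals with dormant evaluation. Finally, if $\fm$ vanishes on $T$, then $\Phi_T$ factors through $X'\subset Z$ and is the corresponding map for $R=k$.
\end{proof}

\end{document}
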